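\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}

\title{Selling a New Product Robustly:\\ Optimal Mechanisms When Buyers Can Search First}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller controls what a buyer learns about a new product. She knows only the mean and bounds of the buyer's outside option, which the buyer can privately inspect at a cost. Zhang (2025) finds the best price and information policy when the match value is binary. I maximize guaranteed profit over all dynamic mechanisms. In the binary model, the solution is explicit for every prior and search cost when the mean outside option is at most one half, and outside a band of search costs otherwise. The seller reveals the match value. As search becomes costlier, she uses first a random price, then two rounds of bidding, and finally a fixed price. For an arbitrary distribution of match values, I obtain the optimal mechanism and its guarantee when the search cost is below an explicit threshold, and for every search cost when outside options have no known upper bound.
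\end{abstract}

\section{Introduction}

A firm launching a product has many ways to sell it. It can offer trials, charge for them, take deposits, promise refunds, invite bids, or make offers that expire. What these tactics earn depends on the alternatives that buyers might find, and the firm usually knows little about those. Buyers also have a defense against sales pressure: they can look at the alternatives before they talk to the firm.

What is the best way to sell in these circumstances? Should the firm keep the buyer partly uninformed? Does cheaper search help the buyer?

Zhang (2025) studies these questions for a seller who chooses one price and one information policy. The match value is zero or one. The buyer can pay a search cost to discover an outside option, and the seller maximizes her worst-case revenue over outside-option distributions with a given mean and bounds. Zhang finds that noisy information hedges against the unknown distribution when search is cheap, and that full information deters search when it is expensive. This leaves open how much the seller can guarantee when she also chooses the selling procedure, and which of the conclusions survive.

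I keep that environment and allow every dynamic mechanism. The seller cannot observe search, and the buyer can search at any moment, including before the mechanism starts. There are two main results.

Theorem~\ref{t:binary} concerns the binary model. It identifies three optimal mechanisms, all of which reveal the match value. When search is cheap, the seller posts a log-uniform random price. When it is expensive, she posts Zhang's search-deterring price, and I find the exact search cost above which this is optimal. In between, \emph{no posted price is optimal}, whatever randomization and information accompany it. The seller instead asks for a binding opening bid and accepts it with a probability that rises with the bid. A rejected buyer may search and then bid once more, on worse terms. The solution is complete when the mean outside option is at most one half. For higher means, one band of search costs remains unresolved.

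Theorem~\ref{t:general} allows any distribution of match values. Below an explicit threshold on the search cost, the seller optimally reveals the match value and posts a price that depends on it. The optimal guarantee is a one-dimensional maximum of an exponentially weighted integral of the prior's quantiles. If the seller knows only the mean of the outside option, the threshold is infinite.

These results separate Zhang's two main conclusions. The case for noise depends on the price being deterministic: in the binary model, each of the noisy policies is strictly beaten by full information with a possibly random price. The warning about cheaper search survives. Even under unrestricted optimal mechanisms, a lower search cost can hurt the buyer under every outside-option distribution.

The main difficulty is to bound the revenue of all mechanisms. The buyer privately knows an entire distribution and privately chooses when to learn its realization. I use a renewal equation to construct a one-parameter family of admissible distributions whose incentive constraints add up to the required bound.

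After a review of related work, Section~\ref{s:model} sets out the model, Section~\ref{s:main} states the results, and Section~\ref{s:concl} concludes. Proofs are in the appendices.

\subsection{Related Literature}

The closest paper is Zhang (2025), from which I take the environment, the search-deterring price, and the distinction between hedging and deterrence. That paper refers to a supplement on random prices, exploding offers, and continuous match values, and reports that random prices leave its main messages intact. I have not seen the supplement, which may overlap with Proposition~\ref{p:posted} below. Sapiro-Gheiler (2024) studies the related persuasion problem without prices. Du, Fu, Qin and Wang (2026) study disclosure to a searching buyer when the distribution of her alternative is known and the price is fixed.

Armstrong and Zhou (2016) derive optimal search-deterring mechanisms for a known outside-option distribution and a buyer who visits the seller first. The constraint that an agent may gather information before contracting goes back to Cr\'emer and Khalil (1992). Ozbek (2026) studies Bayesian auction design with private priors and costly learning. My problem is also one of sequential screening (Courty and Li, 2000). As in Es\H{o} and Szentes (2007), I bound revenue by letting the seller observe what she discloses. Sanguanmoo (2026) studies robust sequential screening when buyers' beliefs share a mean. There the seller knows the distribution of final values, and the buyer cannot learn her value before contracting. The pairing of values on opposite sides of the mean in my proof of Proposition~\ref{p:posted} resembles his construction.

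The log-uniform price and its worst-case distribution are known from robust pricing with an informed buyer (Carrasco et al., 2018; see also Bergemann and Schlag, 2008). Bounding revenue with exponentially weighted local incentive constraints is in the spirit of Du (2018) and Brooks and Du (2024). To my knowledge, the bidding mechanism, the renewal construction, and the resulting optimality theorems with costly search are new.

\section{The Model}\label{s:model}

Buyer's match value $x\in[0,1]$ has prior $F$, and production is free. In the \textbf{binary model}, $x=1$ with probability $\mu\in(0,1)$ and $x=0$ otherwise. Buyer's outside option $v$ is independent of $x$. Its distribution $G$ lies in $\mathcal M(\xi)$, the set of distributions on $[0,1]$ with mean $\xi\in(0,1)$. Buyer knows $G$, while Seller knows only that $G\in\mathcal M(\xi)$. To learn $v$ and gain access to the outside option, Buyer must search at a known cost $s\in(0,\xi)$. Write
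\[
\zeta=\xi-s,\qquad M=1-\zeta .
\]
Thus $\zeta$ is Buyer's payoff without Seller.

Seller commits to a \textbf{mechanism}, which has finitely many rounds of messages. Seller's replies, the allocation, and the payment may depend measurably on Buyer's messages, on $x$, and on Seller's private randomization. Buyer learns about $x$ only through the mechanism. She may stay away and pay nothing. She may search before, during, or after the mechanism, unobserved by Seller. At the end she consumes at most one of the items available to her. Both parties are risk neutral, and Seller is paid nothing outside the mechanism.

A \textbf{plan} specifies Buyer's messages, search, and consumption. I require that expected payments be bounded across plans and that an optimal plan exist for every $G$. The \textbf{guarantee} of a mechanism is
\[
\inf_{G\in\mathcal M(\xi)}\ \sup\{\text{expected revenue from a plan that is optimal under }G\}.
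\]
A mechanism is \textbf{robustly optimal} if none has a higher guarantee.

In a \textbf{posted strategy}, Buyer sees a signal and a price $p\ge0$, drawn jointly given $x$, and the price stays available. Zhang's strategies are the posted strategies with a constant price. Let $w$ be Buyer's posterior mean and let $a$ solve $\E_G(v-a)^+=s$. Buyer's \textbf{effective outside option} is $Z=\min\{v,a\}$, which satisfies
\begin{equation}\label{e:Z}
0\le Z\le 1-s/\xi,\qquad \E Z=\zeta .
\end{equation}
Under a posted strategy, she buys if $w-p>Z$ and does not buy if $w-p<Z$ (Weitzman, 1979; Armstrong, 2017; Choi, Dai and Kim, 2018).

\subsection{Discussion of the Model}

The class of mechanisms includes menus of experiments, paid trials, lotteries, deposits, refunds, buy-now discounts, and exploding offers. Buyer's freedom to search first is what limits these tactics. Without it, Seller in the binary model would reveal $x$ and make an exploding offer at price $M$, extracting all the surplus.

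The distribution $G$ may depend on the mechanism but not on the outcome of Seller's randomization. This matches the interpretation of $G$ as a fixed but unknown feature of the market.

Resolving Buyer's indifference in Seller's favor strengthens the upper bounds and costs little in the lower bounds. If all payments are multiplied by $1-\varepsilon$, revealed preference shows that \emph{every} optimal plan yields at least $1-\varepsilon$ times the original guarantee.

Letting payments depend on $x$ also strengthens the upper bounds. The mechanisms in Theorem~\ref{t:binary} do not use this power, but the one in Theorem~\ref{t:general} does.\footnote{Secret randomization over experiments, as in Kr\"ahmer (2020), can replace observation of $x$. Seller privately draws independent normal variables $\omega_1,\omega_2$. The trial shows Buyer the pair $(\tau,\omega_1+\omega_2\tau)$, where $\tau$ is her match quantile. Seller quotes the price for $\tau$ if Buyer's one report lies on this line. A false $\tau$ passes with probability zero.}

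\section{Main Results}\label{s:main}

\subsection{Two Roles of Prices}

In the binary model, prices alone can both deter search and hedge. Suppose Seller reveals $x$. By \eqref{e:Z}, the price $s/\xi$ sells to every high-match buyer without search and guarantees $\mu s/\xi$.

To hedge, let $r_0\in(0,M)$ solve
\[
r_0(1-\ln r_0)=M,\qquad\text{and put } L=-\ln r_0 .
\]
The \textbf{log-uniform price} has density $1/(pL)$ on $[r_0,1]$. Given $Z$, it earns $\mu(1-Z-r_0)^+/L$. By \eqref{e:Z}, it guarantees $\mu(M-r_0)/L=\mu r_0$.

\begin{proposition}[Posted strategies]\label{p:posted}
In the binary model, for all $\mu,\xi,s$, the best guarantee among posted strategies is $\mu\max\{r_0,s/\xi\}$. A posted strategy with $\Prb(0<w<1,\ w\ne p)>0$ guarantees strictly less.
\end{proposition}

In particular, Zhang's uniform and mixture policies are never optimal once the price can be random. A posterior $w>p$ gives Buyer the same net value as a revealed high match at price $1-w+p$. The first earns $p$ per sale but uses up a high match with probability $w$. The second turns those same high matches into $w(1-w+p)\ge p$.

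\subsection{Robustly Optimal Selling Mechanism}

To describe the third mechanism, let $K=1+\xi/s$, and let $1/r>1/\gamma$ be the roots of
\begin{equation}\label{e:quad}
y^2-Ky+e^{KM-2}/M=0 .
\end{equation}
In the range where I use them, these numbers exist and satisfy $0<r<M<\gamma<1$. Put $\lambda=r/(\gamma-r)$ and $\eta=\lambda(\gamma-M)$, and define
\begin{equation}\label{e:bid}
t(b)=r+\lambda(b-M),\qquad q(b)=1+\lambda\ln b,\qquad \alpha(b)=q(b)+\lambda\ln\frac{\gamma}{M}-\eta .
\end{equation}
\textbf{Two-round bidding} proceeds as follows.
\begin{enumerate}
\item Buyer may submit an opening bid $b\in[r,M]$. With probability $\alpha(b)$ it is accepted, and she must buy at price $t(b)/\alpha(b)$.
\item If rejected, she may submit a final bid $b'\le1$ with $q(b')>\alpha(b)$. With probability $\frac{q(b')-\alpha(b)}{1-\alpha(b)}$ it is accepted, and she must buy at price $\frac{t(b')-t(b)}{q(b')-\alpha(b)}$.
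\end{enumerate}
A buyer who plans to bid once obtains the product with probability $\alpha(b)$ and pays $t(b)$ in expectation. One who plans to bid twice obtains it with probability $q(b')$ and pays $t(b')$. The lowest opening bid corresponds to the price $s/\xi$.

\begin{theorem}[Binary match values]\label{t:binary}
There are cutoffs $0<\underline s<\bar s<\xi$, depending only on $\xi$, with the following properties. Let Seller reveal $x$.
\begin{itemize}
\item[(1)] If $s\le\underline s$, the log-uniform price guarantees $\mu r_0>\mu s/\xi$.
\item[(2)] If $\underline s<s<\bar s$, two-round bidding guarantees $\mu r$, which is strictly more than any posted strategy guarantees.
\item[(3)] If $s\ge\bar s$, the price $s/\xi$ guarantees $\mu s/\xi$.
\end{itemize}
If $\xi\le1/2$, the listed mechanism is robustly optimal for every $s$ and $\mu$. If $\xi>1/2$, it is robustly optimal throughout case (3), in case (2) when $KM\gamma\ge2$, and in case (1) when $M(2+L)\ge2$ or $s\le M/(4+L)$.
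\end{theorem}

The cutoffs are defined in Appendix~\ref{a:details}. For every $\xi$, the theorem shows that full information at price $s/\xi$ is optimal among all mechanisms if and only if $s\ge\bar s$.

For example, $\xi=1/2$ gives $\underline s\approx0.112$ and $\bar s\approx0.160$. At $s=0.05$ and $\mu\le1/2$, Zhang's strategy guarantees about $0.165\mu$, while the optimum is about $0.218\mu$. At $s=0.14$, the best posted strategy guarantees about $0.283\mu$, while bidding guarantees about $0.293\mu$. For $\xi=0.7$, numerical evaluation of the conditions leaves open only $0.058<s<0.079$, approximately.

To see why bidding helps, note that hedging calls for a payment that is affine in willingness to pay. Incentive compatibility then forces the probability of sale to grow logarithmically, and that probability cannot exceed one. Bidding eases this limit by giving opening bids a bonus, $\alpha(b)-q(b)>0$, which a returning buyer gives up. The bonus cannot be too large, or Buyer would search first and then choose whichever bids suit her best. In \eqref{e:bid}, the search cost just deters her from doing so.

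Now let $F$ be arbitrary. Write $x=x(\tau)$, where $\tau$ is uniform on $[0,1)$ and $x(\cdot)$ is decreasing and right-continuous, and set $x(\tau)=0$ for $\tau\ge1$. At atoms of $F$, Seller generates $\tau$ by randomizing. Assume $\zeta<x(0)$, since otherwise there is no surplus when $G$ is degenerate. Redefine $\lambda$ as the unique positive solution to
\begin{equation}\label{e:lambda}
\int_0^\infty ue^{-u}x(\lambda u)\dd u=\zeta,
\qquad\text{and put}\qquad
z(u)=\int_0^\infty e^{-y}x(\lambda u+\lambda y)\dd y .
\end{equation}
Let $H$ solve $z(H)=\zeta$, let $h_*\in(0,H)$ solve $z(h_*)-\zeta=e^{-H}[\zeta-z(H+h_*)]$, and set
\[
\bar N=1+e^{-H}+\frac{z(0)-\zeta}{\zeta-z(H+h_*)} .
\]
These objects depend only on $F$ and $\zeta$, and $z(0)<1$.

\begin{theorem}[Arbitrary match values]\label{t:general}
Suppose $s\le(1-z(0))/\bar N$. It is robustly optimal to reveal $x$ and post the price $p(\tau)=x(\tau)-z(\tau/\lambda)$. The optimal guarantee is
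\begin{equation}\label{e:value}
\max_{\ell>0}\left\{\int_0^1x(\tau)e^{-\tau/\ell}\dd\tau-\ell(\xi-s)\right\}.
\end{equation}
If the upper bound on $v$ is $\bar v>1$, the same holds whenever $s\le(\bar v-z(0))/\bar N$. If Seller knows only that $v$ is nonnegative with mean $\xi$, it holds for every $s$.
\end{theorem}

The threshold is positive and continuous in $\zeta$, so for fixed $\xi<x(0)$ the theorem covers all small search costs. For a uniform prior the price is $\lambda(1-e^{-x/\lambda})$. With $\xi=1/2$ and $s=0.1$, one finds $\lambda\approx0.348$ and a threshold of about $0.110$, so the theorem applies. When $v\le1$, some restriction on $s$ is necessary, by case (2) of Theorem~\ref{t:binary}.

Both theorems rest on one upper bound, Proposition~\ref{p:upper}. Its proof arranges buyers along a path from a dispersed distribution to the degenerate one. The first buyer must not gain by searching at the outset, and each later buyer must not gain by copying her predecessors. Every distribution on the path must have mean exactly $\xi$, and together they must reproduce the worst-case distribution of $Z$. The renewal equation reconciles these requirements.

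\subsubsection{Two Benchmarks}

Seller gains from going beyond posted strategies only when search is costly \emph{and} $G$ is unknown. If $s=0$, Theorem~\ref{t:general} applies to every prior. If $G$ is known, a posted strategy with full information is optimal among all mechanisms, for every $F$, $G$, and $s$. Appendix~\ref{a:bench} proves both statements. Thus uncertainty about the market can make the optimal selling procedure more elaborate.

\subsection{Comparative Statics}

\begin{corollary}[Buyer welfare]\label{c:welfare}
Fix $\xi$ and any $G\in\mathcal M(\xi)$.
\begin{itemize}
\item[(i)] Under the strategy in Theorem~\ref{t:general}, a fall in $s$ weakly lowers every price $p(\tau)$ and weakly raises Buyer's payoff.
\item[(ii)] In the binary model, the mechanisms in Theorem~\ref{t:binary} are robustly optimal for all $s$ near $\bar s$. As $s$ falls below $\bar s$, Buyer's payoff drops by at least $\mu\bar s^{\,2}$.
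\end{itemize}
\end{corollary}

Cheaper search therefore helps Buyer when Seller only hedges. It hurts her when it leads Seller to abandon the low price that deters search.

\section{Conclusion}\label{s:concl}

In every case solved here, a seller who can choose her mechanism reveals the match value and manages search through the terms of sale. Posted prices suffice when search is cheap and, in the binary model, when it is expensive. In between, bidding does strictly better. With bounded outside options, two cases remain open: the band of search costs excluded from Theorem~\ref{t:binary} when $\xi>1/2$, and nonbinary priors above the threshold in Theorem~\ref{t:general}.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Armstrong, M. (2017): ``Ordered Consumer Search,'' \emph{Journal of the European Economic Association}, 15.

Armstrong, M. and J. Zhou (2016): ``Search Deterrence,'' \emph{Review of Economic Studies}, 83.

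Bergemann, D. and K. Schlag (2008): ``Pricing without Priors,'' \emph{Journal of the European Economic Association}, 6.

Brooks, B. and S. Du (2024): ``On the Structure of Informationally Robust Optimal Mechanisms,'' \emph{Econometrica}, 92.

Carrasco, V., V. Farinha Luz, N. Kos, M. Messner, P. Monteiro and H. Moreira (2018): ``Optimal Selling Mechanisms under Moment Conditions,'' \emph{Journal of Economic Theory}, 177.

Choi, M., A. Y. Dai and K. Kim (2018): ``Consumer Search and Price Competition,'' \emph{Econometrica}, 86.

Courty, P. and H. Li (2000): ``Sequential Screening,'' \emph{Review of Economic Studies}, 67.

Cr\'emer, J. and F. Khalil (1992): ``Gathering Information before Signing a Contract,'' \emph{American Economic Review}, 82.

Du, S. (2018): ``Robust Mechanisms under Common Valuation,'' \emph{Econometrica}, 86.

Du, Z., H. Fu, Y. Qin and Z. Wang (2026): ``Algorithmic Information Design for Searchers with Uncertain Alternatives,'' arXiv:2606.03527.

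Es\H{o}, P. and B. Szentes (2007): ``Optimal Information Disclosure in Auctions and the Handicap Auction,'' \emph{Review of Economic Studies}, 74.

Kr\"ahmer, D. (2020): ``Information Disclosure and Full Surplus Extraction in Mechanism Design,'' \emph{Journal of Economic Theory}, 187.

Ozbek, K. (2026): ``Auction Design with Private Priors and Costly Learning,'' arXiv:2611.04643.

Sanguanmoo, S. (2026): ``Robustness and Simple Contracts in Sequential Screening,'' arXiv:2612.50867.

Sapiro-Gheiler, E. (2024): ``Persuasion with Ambiguous Receiver Preferences,'' \emph{Economic Theory}, 77.

Weitzman, M. (1979): ``Optimal Search for the Best Alternative,'' \emph{Econometrica}, 47.

Zhang, K. (2025): ``Uncharted Waters: Selling a New Product Robustly,'' arXiv:2508.04134.
\par}

\appendix
\section{Proofs and Omitted Details}

\subsection{Omitted Details}\label{a:details}

For $\gamma\in[M,1]$, let $r(\gamma)\in(0,M)$ solve
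\begin{equation}\label{e:rg}
\frac Mr+\frac M\gamma=2+\ln\frac{M}{r\gamma}.
\end{equation}
The solution exists and is unique: the left side minus the right is strictly decreasing in $r\in(0,M]$, diverges at zero, and is negative at $M$. Also $r(M)=r_0$. The right side exceeds $2$, so
\[
\frac{\mathrm d\ln r}{\mathrm d\ln\gamma}=\frac{1-M/\gamma}{M/r-1}\in(0,1)\qquad\text{for }\gamma>M .
\]
Hence $r(\gamma)$ and $\gamma/r(\gamma)$ are strictly increasing, and $k(\gamma)=1/r(\gamma)+1/\gamma>2$ is strictly decreasing.

The inequality $K\ge k(\gamma)$ is equivalent to $\xi\le\zeta+\zeta/(k(\gamma)-2)$. Denote the last expression by $\Xi_0(\zeta)$ at $\gamma=M$ and by $\Xi_1(\zeta)$ at $\gamma=1$. These functions are continuous, with $\zeta<\Xi_0<\Xi_1$. Both are strictly increasing and vanish as $\zeta\to0$, as I now check.

With $y=\ln(M/r(1))$, equation \eqref{e:rg} gives $\zeta=e^y-1-y$, and
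\[
\frac1{\Xi_1}=\frac{(1-e^{-y})/y}{(e^y-1-y)/y}+e^{-y}.
\]
This is strictly decreasing in $y$ and diverges at zero. Next, $\Xi_0=\zeta+1/g$ with $g=(e^L-1)/\zeta+1/M$. Since $\mathrm dL/\mathrm d\zeta=e^L/L$ and $\zeta e^L=e^L-1-L<L(e^L-1)$,
\[
\frac{\mathrm dg}{\mathrm d\zeta}=\frac{e^{2L}}{L\zeta}-\frac{e^L-1}{\zeta^2}+\frac1{M^2}<\frac{(e^L-1)^2}{\zeta^2}+\frac1{M^2}<g^2 .
\]
So $\Xi_0'>0$.

Define $\underline s=\xi-\Xi_0^{-1}(\xi)$ and $\bar s=\xi-\Xi_1^{-1}(\xi)$. Then $0<\underline s<\bar s<\xi$, and there are three cases.
\begin{itemize}
\item $s\le\underline s$ if and only if $K\ge k(M)$. This implies $r_0>s/\xi$.
\item $s\ge\bar s$ if and only if $K\le k(1)$, that is, $s/\xi\ge r(1)$.
\item Otherwise $k(\gamma)=K$ for a unique $\gamma\in(M,1)$. By \eqref{e:rg}, this $\gamma$ and $r=r(\gamma)$ are the numbers defined by \eqref{e:quad}. Moreover, $r>r_0$ and $1/r=K-1/\gamma<\xi/s$.
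\end{itemize}

\subsection{Proof of Proposition~\ref{p:posted}}

Let $\rho=\max\{r_0,s/\xi\}<M$. The text shows that $\mu\rho$ can be guaranteed. For the converse, I construct a lottery over $\mathcal M(\xi)$ under which
\begin{equation}\label{e:er}
\Prb(1-Z\ge y)\le\rho/y\qquad\text{for all }y>0 .
\end{equation}

Take $\rho\le b<M<\theta\le1$ and put $\pi=(\theta-M)/(\theta-b)$. Let $v=1-b+s/\pi$ with probability $\pi$, and $v=1-\theta$ otherwise. This distribution has mean $\xi$, and $1-Z$ takes the values $b$ and $\theta$. It is supported in $[0,1]$ if and only if $s/b+(1-\xi)/\theta\le1$. Write
\[
\frac1b=\frac1M+C\sigma,\qquad\frac1\theta=\frac1M-C'\sigma',\qquad
C=\frac1\rho-\frac1M,\quad C'=\frac1M-1,
\]
with $\sigma,\sigma'\in(0,1]$. The support condition becomes $sC\sigma\le(1-\xi)C'\sigma'$. Since $\rho\ge s/\xi$ implies $sC\le(1-\xi)C'$, it holds whenever $\sigma\le\sigma'$.

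Let $P$ be the distribution on $[\rho,1]$ with $P([y,1])=\rho/y$. Let $m_-$ and $m_+$ be the masses of $(M-y)^+P(\mathrm dy)$ and $(y-M)^+P(\mathrm dy)$. Since $\rho\ge r_0$, the mean of $P$ is at least $M$, so $m_-\le m_+$. In the new coordinates, the first measure has density proportional to $\sigma/(1+MC\sigma)$. The second has density proportional to $\sigma'/(1-MC'\sigma')$ and an atom at $1$. The likelihood ratio is increasing, so the normalized measures have a coupling with $\sigma\le\sigma'$.

Weight each pair $(b,\theta)$ by this coupling times $m_-[1/(M-b)+1/(\theta-M)]$. The resulting measure of $1-Z$ equals $P$ below $M$ and $(m_-/m_+)P$ above $M$. Give the remaining weight to the point mass at $\xi$, for which $1-Z=M$. This proves \eqref{e:er}.

Against this lottery, a posted strategy earns at most
\[
\rho\,\E\left[\frac{p}{1-w+p}\mathbf 1\{0<p\le w\}\right]\le\rho\,\E w=\rho\mu .
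\]
The inequality holds pointwise, and strictly when $0<w<1$ and $w\ne p$. \qed

\subsection{An Upper Bound for All Mechanisms}

Let $S(y)=\E_F(x-y)^+$. Take any decreasing, right-continuous $\kappa:[0,\infty)\to[0,1]$ that is eventually zero, and define
\[
z(u)=\int_0^\infty e^{-y}\kappa(u+y)\dd y .
\]
Then $z$ is $1$-Lipschitz, has right derivative $z-\kappa$, and decreases strictly until it reaches zero. Assume
\begin{equation}\label{e:adm}
\int_0^\infty e^{-u}z(u)\dd u\le\zeta<z(0).
\end{equation}
Let $H$ solve $z(H)=\zeta$. Put $A=z-\zeta$ on $[0,H]$ and $B=\zeta-z$ on $[H,\infty)$. By \eqref{e:adm}, a unique $D\ge H$ satisfies
\begin{equation}\label{e:bal}
\int_0^He^{-h}A(h)\dd h=\int_D^\infty e^{-u}B(u)\dd u .
\end{equation}
Let $\varphi(h)=[A(h)-e^{-D}B(D+h)]^+$ on $[0,H]$, and zero elsewhere. Since $A$ decreases and $B$ increases, \eqref{e:bal} implies $\varphi(0)>0$. Thus $\varphi$ decreases continuously to a first zero $h_*\in(0,H)$. Set
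\[
\bar N=1+e^{-D}+\frac{\varphi(0)}{B(D+h_*)} .
\]

\begin{proposition}\label{p:upper}
If $z(0)+s\bar N$ does not exceed the upper bound on $v$, then no mechanism guarantees more than $\int_0^\infty e^{-u}S(\kappa(u))\dd u$.
\end{proposition}

\subsubsection{A Family of Outside-Option Distributions}

\begin{claim}\label{c:chain}
There are measures $m_h$ on $[0,\infty)$, decreasing in $h\in[0,H]$, with $m_h(\{0\})=1$. Their masses $N(h)$ satisfy $N(0)\le\bar N$ and $N(H)=1$. They satisfy
\begin{equation}\label{e:mean}
\int z(j+h)\,m_h(\mathrm dj)=\zeta N(h),
\end{equation}
and, for every bounded measurable $f$,
\begin{equation}\label{e:cover}
\int_0^He^{-h}\int f(j+h)\,m_h(\mathrm dj)\dd h=\int_{[0,H]\cup[D,\infty)}e^{-u}f(u)\dd u .
\end{equation}
\end{claim}

\begin{proof}
Let $\omega(h)$ equal $e^{-D}$ on $[0,h_*]$, $A(h)/B(D+h)$ on $[h_*,H]$, and zero afterward. It is continuous and decreasing, and
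\begin{equation}\label{e:resid}
A(h)-\omega(h)B(D+h)=\varphi(h)\qquad\text{on }[0,H].
\end{equation}
Let $\psi(u)=[1-e^D\omega(u-D)]B(u)$ for $u\ge D$, and zero otherwise. This function is bounded, continuous, increasing, and zero up to $D+h_*$.

Consider a renewal process whose waiting times have survival function $\varphi/\varphi(0)$. Let $\mathcal R$ be its renewal measure, including the renewal at zero. Conditioning on the last renewal in $[0,u]$ gives $(\varphi*\mathcal R)(u)=\varphi(0)$ for $u\ge0$. Hence the nonnegative measure $\nu=(\mathcal R*\mathrm d\psi)/\varphi(0)$ is supported on $[D+h_*,\infty)$ and solves
\[
\varphi*\nu=\psi .
\]
By \eqref{e:bal} and \eqref{e:resid}, $\int e^{-u}\psi(u)\dd u=\int e^{-h}\varphi(h)\dd h$. Taking Laplace transforms therefore gives $\int e^{-j}\nu(\mathrm dj)=1$. With $\delta_j$ denoting a unit mass at $j$, define
\[
m_h(\mathrm dj)=\delta_0(\mathrm dj)+\omega(h)\,\delta_D(\mathrm dj)+\frac{\varphi(h)e^{-j}}{B(j+h)}\,\nu(\mathrm dj).
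\]
Monotonicity and the claims about $N$ follow directly, and \eqref{e:mean} is \eqref{e:resid}. On the left of \eqref{e:cover}, the first term of $m_h$ gives the integral over $[0,H]$. The other two give $u=j+h\ge D$ the density
\[
e^{-u}\left[e^D\omega(u-D)+\frac{(\varphi*\nu)(u)}{B(u)}\right]=e^{-u}. \qedhere
\]
\end{proof}

Define $G_h$ by drawing a label $j$ from $m_h/N(h)$ and setting
\[
v=z(h)+sN(h)\ \text{ if }j=0,\qquad v=z(j+h)\ \text{ otherwise.}
\]
By \eqref{e:mean}, the mean is $\zeta+s=\xi$. Since $0\le v\le z(0)+s\bar N$, every $G_h$ is admissible. Also $G_H=\delta_\xi$.

\subsubsection{Buyer's Deviations}\label{a:dev}

Fix a mechanism. A \emph{script} is a possibly random rule for sending messages and choosing what to consume that makes no reference to $v$. It determines a triple $(Q,c,t)$. Here $Q$ is the probability of not consuming the outside option, $t$ is the expected payment, and $c+t$ is the expected match value consumed. Hence
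\begin{equation}\label{e:feas}
c+t\le S(y)+yQ\qquad\text{for all }y\ge0 .
\end{equation}
Let $U(y)$ be the supremum of $c-Qy$ over scripts. It is finite, convex, and $1$-Lipschitz. It is nonnegative because Buyer can stay away.

Fixing the result $v$ of search turns a plan into a script, with triple $(Q(v),c(v),t(v))$. Let $\alpha$ be the probability that the plan never searches. It depends on neither $v$ nor $G$, and $Q(v)\ge\alpha$. Buyer's payoff in excess of $\zeta$, her \emph{net payoff}, is
\begin{equation}\label{e:pay}
\E_G[c(v)-Q(v)v]+\alpha s .
\end{equation}
I use three deviations.
\begin{itemize}
\item[(D1)] Search at the outset and then choose a script. The supremum of the net payoff is $\E_GU(v)$.
\item[(D2)] Follow a script, searching at the end only if it calls for the outside option. The supremum of the net payoff is $U(\zeta)$.
\item[(D3)] Follow any plan, but replace the result of search with a possibly random function of it. This leaves $\alpha$ unchanged.
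\end{itemize}

\subsubsection{Proof of Proposition~\ref{p:upper}}

Let $R$ be less than the mechanism's guarantee, and write $V(u)=U(z(u))$. This function is $1$-Lipschitz and has a right derivative $V'$ everywhere. Put
\[
f(u)=V'(u)-V(u)+S(\kappa(u))-R .
\]
Let $\Delta(h)$ equal $\int V(j+h)\,m_h(\mathrm dj)$ minus $N(h)$ times the optimal net payoff under $G_h$.

\emph{Step 1: a differential inequality.} Fix $h$ and choose an optimal plan under $G_h$ with revenue at least $R$. Let $(Q_j,c_j,t_j)$ be its triple at label $j$. By \eqref{e:pay},
\begin{equation}\label{e:Delta}
\Delta(h)=\int\big[V(j+h)-c_j+Q_jz(j+h)\big]m_h(\mathrm dj)+sN(h)(Q_0-\alpha).
\end{equation}
The last term is nonnegative. So is the bracket, even if $h$ is replaced by any $h'$, by the definition of $U$.

For $h'>h$, a buyer with $G_{h'}$ can use (D3) to follow this plan label by label. Since $m_{h'}\le m_h$,
\[
\Delta(h')\le\int\big[V(j+h')-c_j+Q_jz(j+h')\big]m_h(\mathrm dj)+sN(h)(Q_0-\alpha).
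\]
Subtracting \eqref{e:Delta} gives $\Delta(h')-\Delta(h)\le N(0)(h'-h)$. By dominated convergence, it also shows that the upper right derivative of $\Delta$ at $h$ is at most
\begin{align*}
\int\big[V'+Q_j(z-\kappa)\big]\dd m_h
&\le\int\big[V'-V+S(\kappa)-t_j\big]\dd m_h+\int\big[V-c_j+Q_jz\big]\dd m_h\\
&\le\int f\dd m_h+\Delta(h),
\end{align*}
where $V,z,\kappa,f$ are evaluated at $j+h$. The first inequality is \eqref{e:feas}. The second uses $\int t_j\dd m_h\ge RN(h)$ and \eqref{e:Delta}.

The function $e^{-h}\Delta(h)-N(0)h$ is decreasing. So $e^{-h}\Delta(h)$ is differentiable almost everywhere, and its total change is at most the integral of its derivative. Using \eqref{e:cover} and $\Delta(H)\ge0$,
\begin{equation}\label{e:sum}
-\Delta(0)\le\int_{[0,H]\cup[D,\infty)}e^{-u}f(u)\dd u .
\end{equation}

\emph{Step 2: the first buyer.} By (D1) and $U\ge0$, the optimal net payoff under $G_0$, multiplied by $N(0)$, is at least $\int_{j>0}V(j)\,m_0(\mathrm dj)$. Thus $\Delta(0)\le V(0)$.

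\emph{Step 3: the last buyer.} By (D2), $\Delta(H)\le0$. Hence \eqref{e:Delta} shows that the triple $(Q,c,t)$ chosen under $G_H$ has $c-Qz(H)=V(H)$. Also $t\ge R$ and $c-Qz(D)\le V(D)$. Therefore
\begin{align*}
\int_H^De^{-u}(V'-V)\dd u&\ge\Big[e^{-u}\big(c-Qz(u)\big)\Big]_H^D\\
&=\int_H^De^{-u}(Q\kappa-c)\dd u\ \ge\int_H^De^{-u}\big(R-S(\kappa)\big)\dd u,
\end{align*}
by \eqref{e:feas}. That is, $\int_H^De^{-u}f(u)\dd u\ge0$.

Combining Steps 2 and 3 with \eqref{e:sum},
\[
-V(0)\le\int_0^\infty e^{-u}f(u)\dd u=-V(0)+\int_0^\infty e^{-u}S(\kappa(u))\dd u-R .
\]
Letting $R$ rise to the guarantee proves the proposition. \qed

\subsection{Proof of Theorem~\ref{t:binary}}

The guarantees in cases (1) and (3) were derived in the text. The strict comparisons follow from Appendix~\ref{a:details} and Proposition~\ref{p:posted}. It remains to verify the guarantee from bidding and to prove optimality.

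\subsubsection{The Guarantee from Bidding}

\begin{claim}\label{c:bid}
Let $\underline s<s<\bar s$. Under two-round bidding and any $G\in\mathcal M(\xi)$, a buyer with $x=1$ has an optimal plan in which she bids before searching, searches if rejected, and pays at least $r$ in expectation.
\end{claim}

\begin{proof}
Equations \eqref{e:bid} and \eqref{e:rg}, with $1/r+1/\gamma=K$, give
\begin{equation}\label{e:id}
t(r)=\eta,\qquad\alpha(r)=\eta(K-1)=\eta\xi/s,\qquad\alpha(M)=1+\lambda\ln\gamma-\eta\le1-\eta .
\end{equation}
The bonus $\alpha(b)-q(b)=\lambda[\ln(\gamma/M)-(\gamma-M)]$ is a positive constant. Thus the probabilities are well defined and all prices are positive. There is also a constant $\epsilon>0$ such that every permitted final bid has $t(b')-t(b)\ge\epsilon$.

Put $\theta=1-v$. Opening with $b$, searching if rejected, and continuing optimally gives the net payoff $J(b)=\E u_b(\theta)+\alpha(b)s$, where
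\[
u_b(\theta)=\max\Big\{\alpha(b)\theta-t(b),\ \max_{b'\le1:\ q(b')\ge\alpha(b)}\big[q(b')\theta-t(b')\big]\Big\}.
\]
Including the bid with $q(b')=\alpha(b)$ is harmless, since it is strictly worse than stopping. The function $J$ is continuous and so has a maximizer.

\emph{No other plan is better.} Searching after obtaining a high match is useless. Making both bids without searching yields at most
\[
\max_{b'}\,[q(b')M-t(b')]=q(M)M-t(M)\le\alpha(M)M-t(M)\le J(M).
\]
Searching before bidding, or not bidding, yields at most $\E\bar u(\theta)$, where $\bar u=\max\{0,\sup_bu_b\}$. I claim that
\begin{equation}\label{e:nofirst}
\bar u(\theta)\le u_r(\theta)+\eta(1-\theta)\qquad\text{on }[0,1].
\end{equation}
By \eqref{e:id}, the right side is at least $(\alpha(r)-\eta)\theta\ge0$. Every final bid is available after opening with $r$. It remains to consider opening with $b$ and stopping. Take $b'=b+\gamma-M\le1$. Then $t(b')=t(b)+\eta$. Since $b'/b\ge\gamma/M$, also $q(b')\ge\alpha(b)+\eta$. So $b'$ is available after opening with $r$, and
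\[
q(b')\theta-t(b')\ge\alpha(b)\theta-t(b)-\eta(1-\theta).
\]
This proves \eqref{e:nofirst}. Since $\eta\E(1-\theta)=\eta\xi=\alpha(r)s$, it follows that $\E\bar u\le J(r)$.

\emph{The payment is at least $r$.} Let $b$ maximize $J$. Let $E$ be the set of $\theta$ at which Buyer stops after rejection, and let $b'(\theta)$ be her final bid elsewhere. Since $t$ is affine and increasing with $t(M)=r$, it suffices to show that
\begin{equation}\label{e:avg}
b\,\Prb(E)+\E[b'(\theta);E^c]\ge M .
\end{equation}
If $b=M$, this follows from $b'>b$. Suppose $b<M$. The function $q(b')\theta-t(b')$ is strictly increasing in $b'<\theta$, so $b'(\theta)\ge\theta$. An optimal final bid also has $q(b')-\alpha(b)\ge t(b')-t(b)\ge\epsilon$. Buyer can therefore raise $b$ slightly while keeping $E$ and all her final bids unchanged. Optimality requires
\[
\frac\lambda b\big(\E[\theta;E]+s\big)-\lambda\Prb(E)\le0 .
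\]
Hence the left side of \eqref{e:avg} is at least $\E\theta+s=M$.
\end{proof}

A buyer with $x=0$ does not bid, and nothing is gained by searching before $x$ is revealed. So the mechanism guarantees $\mu r$.

\subsubsection{Final Step}

For $\rho\in[r_0,M)$, apply Proposition~\ref{p:upper} with $\kappa(u)=\mathbf 1\{u<-\ln\rho\}$. Then $z(u)=(1-\rho e^u)^+$ and \eqref{e:adm} holds. Since $S(1)=0$ and $S(0)=\mu$, no mechanism guarantees more than $\mu\rho$, provided that
\begin{equation}\label{e:need}
s\bar N\le\rho .
\end{equation}

If $\rho\ge r(1)$, evaluating \eqref{e:bal} gives $D\ge-\ln\rho$. Then $B=\zeta$ on $[D,\infty)$, so $\bar N=(1-\rho)/\zeta$, and \eqref{e:need} says $\rho\ge s/\xi$. Taking $\rho=s/\xi$ proves optimality in case (3).

If $\rho=r(\gamma)$ for some $\gamma\in[M,1]$, then $D=\ln(\gamma/\rho)$, because \eqref{e:bal} becomes \eqref{e:rg}. Solving for $h_*$ gives
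\[
\varphi(0)=M\Big(1+\frac\rho\gamma\Big)-2\rho,\qquad
B(D+h_*)=\min\Big\{1,\ \frac M2\Big(1+\frac\gamma\rho\Big)\Big\}-M .
\]
Consequently,
\begin{equation}\label{e:Nbar}
\bar N\ge\frac{\rho\,(k(\gamma)-2)}{\zeta},\qquad\text{with equality if }M(1+\gamma/\rho)\ge2 .
\end{equation}
Under equality, \eqref{e:need} says $k(\gamma)\le K$. In case (2), take $\rho=r$. Then $M(1+\gamma/\rho)=KM\gamma$, which proves optimality when $KM\gamma\ge2$. In case (1), take $\gamma=M$ and $\rho=r_0$. Then $M(1+\gamma/\rho)=M(2+L)$, which proves optimality when $M(2+L)\ge2$.

If instead $M(2+L)<2$, the choice $\rho=r_0$ gives $\bar N=1+3r_0/M$, so \eqref{e:need} says $s\le M/(4+L)$. By \eqref{e:Nbar}, this inequality also implies $k(M)\le K$, so it places the parameters in case (1).

Finally, let $\xi\le1/2$. If $M(2+L)\ge2$, all three cases are covered, because $\gamma/r(\gamma)$ is increasing. Otherwise $(1+L)(2+L)e^{-L}<2$. This function of $L$ is log-concave, equals $2$ at $0$, and exceeds $2$ at $1.4$. Hence $L>1.4$ and $M<2.4e^{-1.4}<0.6$. Also $M>1/2$ implies $L<2$. Therefore
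\[
s\le M-\tfrac12<\frac M6<\frac M{4+L},
\]
and the preceding paragraph applies. \qed

\subsection{Proof of Theorem~\ref{t:general}}

The first integral in \eqref{e:lambda} is continuous and strictly decreasing in $\lambda$, with limits $x(0)$ and $0$. So $\lambda$ exists and is unique. The derivative of the objective in \eqref{e:value} is $\int ue^{-u}x(\ell u)\dd u-\zeta$. The maximum is therefore attained at $\lambda$ and equals $\lambda(z(0)-\zeta)$.

Put $\kappa(u)=x(\lambda u)$. At quantile $\tau=\lambda u$, Buyer's net value is $z(u)$ and the price is $\kappa(u)-z(u)=-z'(u)\ge0$. Since $z(1/\lambda)=0$ and $Z\ge0$, revenue given $Z$ is at least
\[
\lambda\int_0^{1/\lambda}-z'(u)\mathbf 1\{z(u)>Z\}\dd u=\lambda(z(0)-Z)^+ .
\]
Its expectation is at least $\lambda(z(0)-\zeta)$, whatever the upper bound on $v$.

For the converse, $\int e^{-u}z(u)\dd u=\int ue^{-u}\kappa(u)\dd u=\zeta$. So \eqref{e:adm} holds with $D=H$, and the two definitions of $\bar N$ agree. Moreover, $S(\kappa(u))=\lambda\int_0^u[\kappa(y)-\kappa(u)]\dd y$. Proposition~\ref{p:upper} then bounds every guarantee by
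\[
\int_0^\infty e^{-u}S(\kappa(u))\dd u=\lambda\int_0^\infty(1-u)e^{-u}\kappa(u)\dd u=\lambda(z(0)-\zeta).
\]
This matches the lower bound. \qed

\subsection{Proof of Corollary~\ref{c:welfare}}

(i) A fall in $s$ raises $\zeta$ and lowers $\lambda$. The net value $z(\tau/\lambda)=\int e^{-y}x(\tau+\lambda y)\dd y$ then rises weakly for each $\tau$. Buyer faces weakly lower prices and cheaper search.

(ii) As $s\uparrow\bar s$, Appendix~\ref{a:details} gives $\gamma\to1$ and $r\to\bar s/\xi$, and so $\eta\to\bar s$. By \eqref{e:rg}, the limit of $KM\gamma$ exceeds $2$, so bidding is optimal near $\bar s$. By Claim~\ref{c:bid} and \eqref{e:id}, Buyer's payoff under bidding is at most
\[
\zeta+\mu\,[\,1-\xi+\alpha(M)s-r\,]\le\zeta+\mu(M-r-\eta s).
\]
At price $s/\xi$ it is $\zeta+\mu(M-s/\xi)$. Taking limits gives the result. \qed

\section{Two Benchmarks: Formal Statements}\label{a:bench}

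\subsection{Zero Search Cost}

\begin{proposition}
If $s=0$, the strategy in Theorem~\ref{t:general} is robustly optimal for every prior with $x(0)>\xi$.
\end{proposition}

\begin{proof}
The proofs of Proposition~\ref{p:upper} and Theorem~\ref{t:general} apply with $Z=v$. The condition $z(0)+s\bar N\le1$ holds automatically.
\end{proof}

\subsection{Known Outside-Option Distribution}

\begin{proposition}
Suppose Seller knows $G$, and let $\pi(x)=\max_{y\le x}(x-y)\Prb(Z\le y)$. The maximum revenue over all mechanisms is $\E_F\pi(x)$. It is attained by revealing $x$ and posting the price $x-y$ for a maximizing $y$.
\end{proposition}

\begin{proof}
Attainment is immediate. For the upper bound, take an optimal plan in any mechanism, with the notation of Appendix~\ref{a:dev}. Let $u(y)=\sup_v[c(v)-Q(v)y]$. It is convex, with slopes in $[-1,-\alpha]$. By (D3), applied to a countable dense set of the pairs $(Q(v),c(v))$, we have $u(v)=c(v)-Q(v)v$ almost surely. By (D1), the negative part $u^-$ satisfies
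\begin{equation}\label{e:neg}
\E u^-(v)\le\alpha s .
\end{equation}
If $\alpha=0$, let $v_0$ be the top of the support of $G$. Then $u(v_0)\ge0$ by \eqref{e:neg}. If $\alpha>0$, let $v_0$ be the zero of $u$. Then $u^-(v)\ge\alpha(v-v_0)^+$, so \eqref{e:neg} gives $v_0\ge a$. In both cases $\Prb(Z\le v_0)=1$.

Let $y_\tau$ be the supremum of the $y\ge0$ at which the right derivative of $u$ is below $-\tau$, or zero if there are none. Almost surely, $y_\tau\ge v$ for $\tau<Q(v)$ and $y_\tau\le v$ for $\tau\ge Q(v)$. Also
\[
u(v)-u(v_0)=\int_0^1\big[\min\{v_0,y_\tau\}-\min\{v,y_\tau\}\big]\dd\tau .
\]
Since $c(v)+t(v)\le\int_0^{Q(v)}x(\tau)\dd\tau$, it follows that
\[
t(v)\le\int_0^{Q(v)}\big[x(\tau)-\min\{v_0,y_\tau\}\big]\dd\tau+\int_{Q(v)}^1(y_\tau-v_0)^+\dd\tau .
\]
Now $\Prb(Q(v)>\tau)\le\Prb(Z\le\min\{v_0,y_\tau\})$. So each $\tau$ contributes at most $\pi(x(\tau))$ to the expectation of the first integral. If $\alpha=0$, the second integral vanishes and the proof is complete.

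If $\alpha>0$, each $\tau<\alpha$ contributes $x(\tau)-v_0\le\pi(x(\tau))-(v_0-a)$. The expected first integral is thus at most $\E_F\pi(x)-\alpha(v_0-a)$. The second integral equals $u^-(v)-Q(v)(v-v_0)^+$. By \eqref{e:neg}, its expectation is at most $\alpha[s-\E(v-v_0)^+]\le\alpha(v_0-a)$. Adding the two bounds gives the result.
\end{proof}

\end{document}
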